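\documentclass[aps,pra,10pt,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dmin}{\Delta_{\mathrm{min}}}

\begin{document}

\title{Graded Diagonal Catalysts in Quantum Adiabatic Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a local-field catalyst can remove the bottleneck of quantum adiabatic optimization without pointing close to the solution, provided its strength varies from qubit to qubit. For the ferromagnetic $p$-spin model, existing catalyst and reverse annealing protocols need a guess whose fraction $c$ of correct bits exceeds $0.74$ at $p=3$ and $0.97$ at $p=11$. We prove that, for every odd $p\ge3$ and every $c>1/2$, graded fields eliminate the first-order transition and keep the gap above a constant independent of system size. For bounded fields assigned without knowledge of the errors, the threshold $1/2$ is exact, and the strength required is $(2c-1)^{-(p-1)}$ up to a factor polynomial in $p$. We then dispense with the guess. Purely random fields of bounded strength give a constant gap for the Weak-Strong Cluster problem, and fields of random sign and polynomial strength give an inverse-polynomial gap for the $p$-spin model. All of these gap bounds are proved, and they hold in the full Hilbert space.
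\end{abstract}

\maketitle

\section{Introduction}

Quantum adiabatic optimization \cite{Kadowaki,Farhi} looks for the ground state of a diagonal Hamiltonian $H_{\mathrm P}$ on $n$ qubits by evolving slowly from the ground state of the driver $H_{\mathrm D}=-\sum_i\sigma_i^x$. Its cost is controlled by the smallest gap $\Dmin$ along the path \cite{Jansen}. A first-order phase transition typically makes this gap exponentially small, as happens for the ferromagnetic $p$-spin model \cite{Jorg} and the Weak-Strong Cluster problem \cite{Boixo,Albash19}.

Albash and Kowalsky \cite{AK} found that both transitions can be avoided along the path
\begin{equation}\label{eq:path}
H(s)=(1-s)H_{\mathrm D}+\lambda s(1-s)H_{\mathrm B}+sH_{\mathrm P},\qquad s\in[0,1],
\end{equation}
where the diagonal catalyst $H_{\mathrm B}=-\sum_i\varepsilon_i\sigma_i^z$ favors a guess $\varepsilon\in\{\pm1\}^n$. Their evidence comes from numerical mean-field, semiclassical and finite-size calculations, and their guess has to be good. For the Weak-Strong Cluster problem it has more than three quarters of its bits right. For the $p$-spin model the fraction $c$ of correct bits must exceed a threshold, which they expect to approach $1$ at large $p$. Adiabatic reverse annealing (ARA) uses the same three operators, and its thresholds are $c=0.74$, $0.89$, $0.94$ and $0.97$ for $p=3$, $5$, $7$ and $11$ \cite{Ohkuwa}.

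As far as we know, later work has not lifted this requirement. A classical analogue of ARA succeeds in only a slightly larger region \cite{Baldwin}. Iteratively chosen bias fields \cite{Grass} and catalysts with controlled schedules \cite{Hattori} have been studied numerically on other problems. The need to point near the solution was recently given as a reason to replace local fields by two-body diagonal catalysts \cite{Caliz}, which were benchmarked at $n=20$.

Here we show that, for these two problems, the requirement comes from giving every field the same magnitude. We keep Eq.~\eqref{eq:path}, with its driver and schedule, and use the \emph{graded} catalyst
\begin{equation}\label{eq:graded}
H_{\mathrm B}=-\sum_{i=1}^n w_i\varepsilon_i\sigma_i^z,\qquad 0\le w_i\le1 .
\end{equation}
The weights $w_i$ do not depend on $s$, and they are chosen without knowing which bits are wrong. Equal weights let go of all the misaligned spins at the same moment, and those spins must then tunnel together. Suitably spread weights let go of them gradually. Writing $\mu=2c-1$ for the overlap of the guess with the solution, we prove the following.
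\begin{enumerate}
\item For odd $p\ge3$ and any $\mu>0$, a graded catalyst with $\lambda\ge6p^3\mu^{-(p-1)}$ removes the transition of the $p$-spin model, and $\Dmin$ stays above a constant as $n\to\infty$.
\item This is essentially optimal. No weight distribution removes the transition if $\mu\le0$ or if $1+2\lambda<\mu^{-(p-1)}/(128p)$. Equal weights need $1-c=O(p^{-3/2})$, whatever their strength.
\item For the Weak-Strong Cluster problem of Ref.~\cite{AK}, fields $w_i\varepsilon_i$ drawn uniformly from $[-1,1]$ give a constant gap for every $\lambda\ge52$.
\item For the $p$-spin model, random signs and $\lambda=\mathrm{poly}(n)$ give $\Dmin\ge1/\mathrm{poly}(n)$ in one of two runs, with probability tending to one.
\end{enumerate}

Several earlier ideas lie behind the construction. In the mean-field random-field Ising model, bimodal fields produce a first-order transition where Gaussian fields do not \cite{Schneider,Aharony}. Random intermediate Hamiltonians were proposed in Ref.~\cite{Paths}, and diagonal ones were tested numerically in Ref.~\cite{Crosson}. Treating spins in sequence is the principle of inhomogeneous transverse driving \cite{Susa}. That method and $XX$ catalysts \cite{Seki,Albash19,Takada} can remove mean-field first-order transitions without a guess, but they alter the off-diagonal part of the Hamiltonian. Random fields also appear in Ref.~\cite{Ohkuwa}, as part of $H_{\mathrm P}$, where they barely change the thresholds.

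Section~\ref{sec:pspin} treats the $p$-spin model with a guess, first through its mean-field landscape and then through its gap. Section~\ref{sec:cost} derives the matching limitations. Sections~\ref{sec:ws} and \ref{sec:blind} solve the two problems without a guess, and Sec.~\ref{sec:end} discusses the scope of the results. The Appendix proves the criterion that turns mean-field information into a gap bound.

\section{Ferromagnetic $p$-spin model with a graded catalyst}\label{sec:pspin}

The problem Hamiltonian is
\begin{equation}\label{eq:pspin}
H_{\mathrm P}=-n\Big(\frac1n\sum_i\sigma_i^z\Big)^p .
\end{equation}
We take $p\ge3$ odd, so that the all-up state is the only ground state, and we write $r=p-1$. The guesses are arbitrary strings whose overlap $n^{-1}\sum_i\varepsilon_i$ tends to $\mu$. The weights are independent copies of a random variable $w$, independent of the guess. By Hoeffding's inequality and the Borel--Cantelli lemma, the empirical distribution of $w_i\varepsilon_i$ converges almost surely to that of $w\varepsilon$, where $\varepsilon$ is an independent sign of mean $\mu$. We write $\E$ for averages in this limit.

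Fix $\mu_0\in(0,1]$. Our choice of catalyst is
\begin{equation}\label{eq:choice}
w=v^{\,r},\qquad v\ \text{uniform on }[v_0,1],\qquad v_0=\Big(1-\frac1p\Big)\mu_0,\qquad \lambda\ge\frac{6p^3}{\mu_0^{\,r}} .
\end{equation}
We will show that for every $\mu\ge\mu_0$ the magnetization is continuous in $s$ and that, almost surely,
\begin{equation}\label{eq:main}
\liminf_{n\to\infty}\Dmin\ \ge\ \frac1\lambda\sqrt{\frac{2\mu_0}{p}} .
\end{equation}
Only a lower bound on the overlap has to be known. There is also no upper limit on $\lambda$, whereas for equal weights the transition returns when the catalyst is too strong \cite{AK}.

The exponent in Eq.~\eqref{eq:choice} has a simple origin. The interaction exerts a field proportional to $m^r$ at magnetization $m$, and $m$ grows linearly with the number of corrected spins. To prevent an avalanche, the pinning fields should grow at the same rate.

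\subsection{Mean-field landscape}

In the thermodynamic limit, the lowest energy density of a product state with magnetization $m\in[-1,1]$ is
\begin{equation}\label{eq:u}
u(m)=I(m)-sm^p,\qquad I(m)=\sup_h\,[hm-\Psi(h)],\qquad \Psi(h)=\E\sqrt{\Gamma^2+(b+h)^2},
\end{equation}
where $\Gamma=1-s$ and $b=\lambda s(1-s)w\varepsilon$. For equal weights, its stationary values are those of the free energy in Refs.~\cite{Ohkuwa,AK}. A first-order transition is a jump of the global minimizer. Since $u$ is jointly continuous in $s$ and $m$, there is no jump if the minimizer is unique for every $s$. At $s=0$ and $s=1$ the unique minimizers are $m=0$ and $m=1$.

For $0<s<1$ we measure fields in units of $\Gamma$, and define
\begin{equation}
t=\frac{h}{1-s},\qquad J=\frac{s}{1-s},\qquad \Lambda=s\lambda,\qquad \phi(x)=\frac{x}{\sqrt{1+x^2}} .
\end{equation}
The response of the spins to the field $t$ is
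\begin{equation}\label{eq:G}
G(t)=\Psi'(h)=c\,\E\,\phi(t+\Lambda w)+(1-c)\,\E\,\phi(t-\Lambda w),
\end{equation}
and $0<G'\le1$. The function $I'$ is the inverse of $\Psi'$ and diverges at $m=\pm1$. Every minimizer is therefore interior, and it satisfies
\begin{equation}\label{eq:sc}
m=G(t),\qquad t=pJm^r\ge0 .
\end{equation}
Its stability is measured by
\begin{equation}\label{eq:stab}
\Psi''(h)\,u''(m)=1-prJm^{r-1}G'(t)=1-\frac{rtG'(t)}{G(t)} .
\end{equation}
The first equality holds for every $m=G(t)$. The second uses Eq.~\eqref{eq:sc} and $m\ne0$.

If $s\le1/p^2$, then $prJ\le p/(p+1)$. So $u$ is strictly convex, and the quantity in Eq.~\eqref{eq:stab} is at least $1/(p+1)\ge\mu_0/(2p)$.

If $s\ge1/p^2$, we claim that
\begin{equation}\label{eq:key}
G(t)-rtG'(t)\ge\frac{\mu_0}{2p}\qquad\text{for all }t\ge0 .
\end{equation}
Let $L=1-rt\,\partial_t$. The smallest value of $\Lambda w$ is $x_0=\Lambda v_0^r$, and $x_0\ge6p/e\ge2p$ because $(1-1/p)^{p-1}\ge1/e$. We apply $L$ to the two terms of Eq.~\eqref{eq:G} in turn.

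For a correctly biased spin, put $x=t+\Lambda w\ge t$. We have $\phi(x)\ge\phi(x)^2=1-(1+x^2)^{-1}$ and $t\phi'(x)\le x\phi'(x)\le(1+x^2)^{-1}$. Hence $L\phi\ge1-p/(\Lambda w)^2$. Since $\E(v_0/v)^{2r}\le\E(v_0/v)^2=v_0$,
\begin{equation}\label{eq:right}
L\,\E\,\phi(t+\Lambda w)\ge1-\frac{pv_0}{x_0^2} .
\end{equation}

For the wrongly biased spins, let $F$ be the distribution function of $\Lambda w$. On $[x_0,\Lambda]$ it equals $[(x/\Lambda)^{1/r}-v_0]/(1-v_0)$, and elsewhere it is $0$ or $1$. So for almost every $x$,
\begin{equation}\label{eq:F}
F(x)-rxF'(x)\ge-\frac{v_0}{1-v_0},\qquad 0\le rF'(x)\le\frac{v_0}{(1-v_0)x_0} .
\end{equation}
Let $Y$ be a random variable with density $\phi'/2$. Then $\E\,\phi(t-\Lambda w)=2\,\E F(t-Y)-1$ and $\E\max(Y,0)=1/2$. We write the factor $t$ in $L$ as $(t-Y)+Y$ and use Eq.~\eqref{eq:F}, which gives
\begin{equation}\label{eq:wrong}
L\,\E\,\phi(t-\Lambda w)\ge-1-\frac{2v_0}{1-v_0}\Big(1+\frac1{2x_0}\Big).
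\end{equation}

Now $2(1-c)=1-\mu\le1-v_0$. Combining Eqs.~\eqref{eq:right} and \eqref{eq:wrong},
\begin{equation}
LG\ge\mu-v_0\Big(1+\frac1{2x_0}+\frac p{x_0^2}\Big)\ge\mu_0-\mu_0\Big(1-\frac1p\Big)\Big(1+\frac1{2p}\Big)\ge\frac{\mu_0}{2p},
\end{equation}
which is Eq.~\eqref{eq:key}.

It follows that $G>0$ and that $t/G(t)^r$ is strictly increasing for $t\ge0$. Equation~\eqref{eq:sc} reads $t/G(t)^r=pJ$, so it has only one solution. The minimizer is thus unique for every $s$, and there is no first-order transition. Because $G\le1$, we also have $\Psi''u''\ge\mu_0/(2p)$ at the minimizer for all $0<s<1$.

\subsection{Minimum gap}\label{sec:gap}

A favorable phase diagram does not by itself guarantee a fast anneal \cite{Dadgar}. Graded weights also destroy the permutation symmetry on which the large-spin gap calculations of Refs.~\cite{Takada,AK} rely. We use instead the following criterion, which is proved in Appendix~\ref{app:gap}.

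Divide the qubits into a fixed number $d$ of clusters of size $\ell=n/d$. Let $\alpha(i)$ be the cluster of qubit $i$, let $M_\alpha=\ell^{-1}\sum_{i\in\alpha}\sigma^z_i$, and consider
\begin{equation}\label{eq:general}
H=-\Gamma\sum_i\sigma_i^x-\sum_ib_i\sigma_i^z-\ell P(M_1,\dots,M_d)
\end{equation}
along any sequence of sizes $n\to\infty$. Here $\Gamma\ge0$, the $b_i$ and the real polynomial $P$ may depend on $n$. We assume that the $b_i$ and the degree of $P$ are bounded. We also assume that $\Gamma$, the coefficients of $P$, and the empirical distribution of the $b_i$ in each cluster converge. From these limits we define $\Psi_\alpha$ and $I_\alpha$ as in Eq.~\eqref{eq:u}, and set $u(m)=\sum_\alpha I_\alpha(m_\alpha)-P(m)$.

\medskip\noindent\textbf{Gap criterion.} \emph{Suppose that the following hold for some $e_*>0$ and $\eta\in(0,1]$.}
\begin{enumerate}
\item[(i)] \emph{The function $u$ has a unique minimizer $m^*$ in $[-1,1]^d$. Let $h$ and $P''_*$ be the gradient and Hessian of the limiting $P$ at $m^*$.}
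\item[(ii)] \emph{$\liminf_n\min_i\sqrt{\Gamma^2+(b_i+h_{\alpha(i)})^2}\ge e_*$.}
\item[(iii)] \emph{$\chi^{1/2}P''_*\chi^{1/2}\le1-\eta$ as matrices, where $\chi=\mathrm{diag}\,\Psi_\alpha''(h_\alpha)$.}
\end{enumerate}
\emph{Then the difference $\Delta$ between the two lowest eigenvalues of $H$, counted with multiplicity, obeys $\liminf_n\Delta\ge2e_*\sqrt\eta$.}
\medskip

Because the parameters may vary with $n$, it suffices to check the hypotheses at each fixed $s\in[0,1]$. Indeed, if $s_n$ is the position of the minimum gap, every subsequence of $s_n$ has a further subsequence converging to some $s$. The criterion applies to $H(s_n)$ along it.

For the $p$-spin model, $d=1$ and $P=sm^p$. The previous subsection gives (i), and it gives (iii) with $\eta=\mu_0/(2p)$. At the endpoints (iii) is immediate, since $P=0$ at $s=0$ and $\chi=0$ at $s=1$.

Condition (ii) holds with $e_*=1/\lambda$. This is clear if $1-s\ge1/\lambda$ or if $s=1$. In the remaining range, $\Lambda>\lambda-1$ and $J>\Lambda$. Then $G(2\Lambda)^r\ge\phi(\Lambda)^r\ge1-r/\Lambda^2\ge2/3$, and so $2\Lambda/G(2\Lambda)^r\le3\Lambda\le pJ$. By monotonicity the solution of Eq.~\eqref{eq:sc} has $t\ge2\Lambda$, whence $h=spm^r\ge2s$. Since $|b_i|\le s$, every local field is at least $s\ge1/\lambda$. The criterion now yields Eq.~\eqref{eq:main}.

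\section{Large $p$ and weak guesses: limits of the catalyst}\label{sec:cost}

We next ask what any catalyst of the form \eqref{eq:graded} can achieve. Let $w$ have an arbitrary distribution on $[0,1]$, still independent of the guess, and let $\lambda>0$ be independent of $n$. Suppose there is no first-order transition, so that a global minimizer $m(s)$ moves continuously from $0$ to $1$. By Eq.~\eqref{eq:stab}, whenever $0<s<1$ and $m>0$,
\begin{equation}\label{eq:nec}
rtG'(t)\le G(t)=m .
\end{equation}

\subsection{Equal weights}

Take $w=1$. As $s\to0$ we have $t=o(s)<\Lambda$, and as $s\to1$ we have $t\to\infty$. So $t=\Lambda>0$ at some intermediate $s$. With $y=(1+4\Lambda^2)^{-1/2}$, Eq.~\eqref{eq:nec} at that point reads $r(cy^3+1-c)\le2cy$. Therefore
\begin{equation}\label{eq:uniform}
\frac{1-c}{c}\le\max_{y\ge0}\Big(\frac{2y}r-y^3\Big)=2\Big[\frac2{3(p-1)}\Big]^{3/2}.
\end{equation}
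For $p=3,5,7,11$ this requires $c>0.72$, $0.88$, $0.93$, $0.96$, just below the numerical thresholds of Ref.~\cite{Ohkuwa}. Only the crossing $t=\Lambda$ was used, so the bound also holds for any ARA path that keeps the bias and the transverse field on between its endpoints. Equation~\eqref{eq:uniform} proves the expectation of Ref.~\cite{AK} that $c\to1$ is needed at large $p$, and Eq.~\eqref{eq:main} shows that grading removes this need.

\subsection{Arbitrary weights}

Since $|\phi''|\le\frac32\phi'$, we have $G'(\tau)\le e^{3t/2}G'(t)$ for $0\le\tau\le t$. Also $G(0)=\mu\,\E\phi(\Lambda w)\le\mu_+$, where $\mu_+=\max(\mu,0)$. Integrating and using Eq.~\eqref{eq:nec},
\begin{equation}
m-\mu_+\le e^{3t/2}\,tG'(t)\le e^{3t/2}\,\frac mr .
\end{equation}
Choose any $m\in(0,1)$ with $m(1-\frac3{2r})\ge\mu_+$. The path visits this value, and there $e^{3t/2}\ge3/2$. Hence $t>1/4$, and Eq.~\eqref{eq:sc} gives $J>1/(4pm^r)$.

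The same point must also lie no higher than the all-up state. From $I(m)\ge-\Psi(0)\ge-(1-s)(1+\lambda)$ and $I(1)=-\E\,b\le(1-s)\lambda$, the inequality $u(m)\le u(1)$ gives $J(1-m^p)\le1+2\lambda$. Thus
\begin{equation}
1+2\lambda\ge\frac{1-m^p}{4p\,m^r} .
\end{equation}

If $\mu\le0$ we may let $m\to0$, and no finite $\lambda$ avoids the transition. If $\mu>0$ and $\mu^r\le1/32$, we take $m=\mu/(1-\frac3{2r})$. As $(1-\frac3{2r})^r\ge1/16$ for $r\ge2$, we have $m^r\le16\mu^r\le1/2$, and so
\begin{equation}\label{eq:lower}
1+2\lambda\ge\frac{\mu^{-(p-1)}}{128\,p} .
\end{equation}
For $\mu^r>1/32$ this inequality holds trivially.

The threshold is therefore exactly $c=1/2$, and the strength $6p^3\mu^{-(p-1)}$ matches Eq.~\eqref{eq:lower} within a factor $O(p^4)$. (A guess with $c<1/2$ can still be used after reversing all its bits.) At fixed $c<1$, the approach to unstructured search as $p\to\infty$ costs a strength exponential in $p$. A strength polynomial in $p$ suffices precisely when $1-c=O(\log p/p)$.

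\section{Weak-Strong Cluster problem without a guess}\label{sec:ws}

This problem has two clusters of $n/2$ spins. In the notation of Eq.~\eqref{eq:general},
\begin{equation}
H_{\mathrm P}=-\frac n2\Big[M_1-\Big(\frac12-\delta\Big)M_2+\frac12\big(M_1^2+M_2^2+M_1M_2\big)\Big].
\end{equation}
We allow $0<\delta\le1/6$, and the instance of Ref.~\cite{AK} is $\delta=0.01$. The ground state has magnetizations $(1,1)$, while $(1,-1)$ is a false minimum behind an extensive barrier.

We draw each $w_i\varepsilon_i$ independently and uniformly from $[-1,1]$. This catalyst uses neither the solution nor the partition into clusters. We will show that
\begin{equation}\label{eq:ws}
\lambda\ge\frac32+\frac1{2\delta}\qquad\Longrightarrow\qquad\liminf_{n\to\infty}\Dmin>0\quad\text{almost surely}.
\end{equation}
For $\delta=0.01$, any $\lambda\ge52$ will do.

We check the gap criterion at each $s$. The case $s=0$ is trivial. At $s=1$ the function $u$ is strictly concave, and comparing the four corners shows that $(1,1)$ is its only minimizer. There $h=(5/2,\,1+\delta)$ and $\chi=0$, so (i)--(iii) hold.

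For $0<s<1$, condition (ii) holds because $\Gamma>0$. The Hessian of $u$ at a minimizer is $\chi^{-1}-P''_*$, so it remains to show that the minimizer is unique and has a positive definite Hessian. Let $W=\lambda(1-s)$ and $\gamma=(1-s)/s$. In a field $h=sT$, either cluster has magnetization
\begin{equation}
m=\frac{\sqrt{(T+W)^2+\gamma^2}-\sqrt{(T-W)^2+\gamma^2}}{2W}.
\end{equation}
Solving for $T$ gives $I'(m)=sT(m)$, with
\begin{equation}\label{eq:T}
T(m)=mQ(m),\qquad Q(m)=\sqrt{W^2+\frac{\gamma^2}{1-m^2}},\qquad T'=Q+\frac{m^2(Q^2-W^2)}{(1-m^2)\,Q}\ge Q .
\end{equation}
Every minimizer is interior and satisfies
\begin{equation}\label{eq:wssc}
T(m_1)=1+m_1+\frac{m_2}2,\qquad T(m_2)=m_2+\beta,\qquad \beta=\delta-\frac{1-m_1}2 .
\end{equation}
The Hessian of $u/s$ is
\begin{equation}\label{eq:hess}
\begin{pmatrix}T'(m_1)-1&-1/2\\-1/2&T'(m_2)-1\end{pmatrix}.
\end{equation}

If $W\ge3/2$, then $T'>3/2$. The Hessian is positive definite everywhere, and we are done.

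If $W<3/2$, our condition on $\lambda$ gives $\gamma\le3\delta$. Consider any global minimizer. The function $I$ is even and $1+m_2/2>0$, so comparison with $(-m_1,m_2)$ shows that $m_1\ge0$. By Eq.~\eqref{eq:wssc}, $T(m_1)\ge\frac12+m_1$. Squaring this and using $W<3/2$,
\begin{equation}
\gamma^2\ge\frac{(1-m_1)^2(1+m_1)(1+5m_1)}{4m_1^2}\ge3(1-m_1)^2 .
\end{equation}
Hence $1-m_1\le\sqrt3\,\delta$ and $\beta>0$. Comparison with $(m_1,-m_2)$, together with Eq.~\eqref{eq:wssc}, now gives $m_2>0$. Then $T(m_1)\ge1+m_1\ge2m_1$, that is, $Q(m_1)\ge2$. This inequality implies
\begin{equation}\label{eq:sat}
1-m_1^2\le\frac47\gamma^2\le\frac{36}7\delta^2\le\delta .
\end{equation}
So $\beta\ge\delta/2$, and $Q(m_2)=1+\beta/m_2\ge1+\delta/2$.

All global minimizers therefore lie in the set
\begin{equation}
\mathcal R=\{(m_1,m_2)\in[0,1)^2:\ Q(m_1)\ge2,\ \ Q(m_2)\ge1+\delta/2\},
\end{equation}
which is a rectangle because $Q$ increases on $[0,1)$. Throughout $\mathcal R$ we have $T'(m_2)-1\ge\delta/2$. We also have $Q^2-W^2\ge7Q^2/16$ at $m_1$, so Eqs.~\eqref{eq:T} and \eqref{eq:sat} give
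\begin{equation}
T'(m_1)\ge\frac{7Q(m_1)}{16(1-m_1^2)}\ge\frac{49}{288\,\delta^2}\ge\frac1{6\delta^2}.
\end{equation}
The matrix \eqref{eq:hess} then has a positive diagonal and a determinant of at least $\frac1{12\delta}-\frac\delta2-\frac14\ge\frac16$. So $u$ is strictly convex on $\mathcal R$, its minimizer is unique and nondegenerate, and Eq.~\eqref{eq:ws} follows.

The two cases display the mechanism. The random fields keep the landscape convex until the strong cluster is almost fully polarized. By then the net field $\beta$ on the weak cluster has the correct sign, and the weak cluster orders in that direction.

\section{$p$-spin model without a guess}\label{sec:blind}

A random string has $\mu=0$, so by Sec.~\ref{sec:cost} it cannot remove the $p$-spin transition at bounded strength. At finite $n$, however, its overlap is of order $n^{-1/2}$, which suggests that a polynomial strength may be enough. The gap criterion does not cover growing fields, so we give a direct argument.

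Let the $\varepsilon_j$ be independent fair signs, and take
\begin{equation}
w_j=(j/n)^{2p},\qquad\lambda=An^{2p},\qquad A\ge14n^4 .
\end{equation}
We will show that, for fixed odd $p$ and with probability $1-O(n^{-1/6})$, one of the two catalysts $\pm H_{\mathrm B}$ gives
\begin{equation}\label{eq:blind}
\Dmin\ge\frac1{8n\lambda}.
\end{equation}
The norms of $H(s)$ and its derivatives are $O(n\lambda)$. For $A=14n^4$, the adiabatic theorem \cite{Jansen} therefore gives the ground state from two runs of polynomial length, even after $H$ is rescaled to unit norm. The distribution of the catalyst is invariant under spin flips, so the same holds if the all-up solution is replaced by any hidden string.

\subsection{Classical level crossings}

The central binomial estimate gives $|\sum_j\varepsilon_j|\ge n^{1/3}$ with probability $1-O(n^{-1/6})$. By Hoeffding's inequality,
\begin{equation}\label{eq:walk}
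\Big|\sum_{i\le j}\varepsilon_i\Big|\le\frac j{2p-1}+n^{1/3}-2\qquad\text{for all }j\le n,
\end{equation}
except with probability at most $2n\exp[-2(n^{1/3}-2)/(2p-1)]$. Assume both events, and choose the overall sign so that $\sum_j\varepsilon_j\ge n^{1/3}$.

Write $H/(1-s)=H_{\mathrm D}+H_{\mathrm{cl}}$, where
\begin{equation}
H_{\mathrm{cl}}=-sA\sum_jj^{2p}\varepsilon_j\sigma_j^z+JH_{\mathrm P}.
\end{equation}
Let $j_1<j_2<\cdots$ be the sites with $\varepsilon_j=-1$. Starting from $\varepsilon$ and raising these spins in order gives a chain of configurations that ends at the all-up state.

Every configuration off this chain lies at least $2sA$ above the minimum of $H_{\mathrm{cl}}$. If some spin with $\varepsilon_j=+1$ is down, raising it gains at least $2sA$, since $H_{\mathrm P}$ decreases with the magnetization. Otherwise the raised sites $j_k$ do not form an initial segment. Replacing them by the initial segment of the same size leaves $H_{\mathrm P}$ unchanged and gains at least $2sA$.

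The total spin before step $k$ of the chain is $\Sigma_k=\sum_j\varepsilon_j+2k-2$. That step changes $H_{\mathrm{cl}}$ by $2sAj_k^{2p}(1-\theta_k)$, where
\begin{equation}
\theta_k=\frac{pJn^{-r}}{2sAj_k^{2p}}\int_{\Sigma_k}^{\Sigma_k+2}x^r\,dx .
\end{equation}
At $j=j_k$ the sum in Eq.~\eqref{eq:walk} equals $j_k-2k$, so $\Sigma_k\ge2rj_k/(2p-1)$. Bernoulli's inequality then gives $(1+2/\Sigma_k)^r\le(1+1/j_k)^{2p-1}$, and hence
\begin{equation}
\frac{\theta_{k+1}}{\theta_k}\le\frac{(1+2/\Sigma_k)^r}{(1+1/j_k)^{2p}}\le\frac1{1+1/n}.
\end{equation}
Consequently at most one step has $|1-\theta_k|<1/(3n)$. Along the chain the energy first falls and then rises, by at least $2sA/(3n)$ per step, apart from this one possible step at the bottom.

For $s\ge1/(3n)$ we have $2sA/(3n)\ge3n^2$. Thus there are two configurations that differ in a single spin, one of them a minimizer of $H_{\mathrm{cl}}$, such that all others lie at least $3n^2$ above the minimum.

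\subsection{Opening the crossings}

Let $1/(3n)\le s<1$. Shift the minimum of $H_{\mathrm{cl}}$ to zero, and let $\Pi$ project on the two configurations just found. The $2\times2$ block $H_\Pi=\Pi(H_{\mathrm D}+H_{\mathrm{cl}})\Pi$ has off-diagonal entries $-1$ and one zero diagonal entry. Its eigenvalues therefore obey $\omega_0\le0$ and $\omega_1\ge\omega_0+2$. Using $\|H_{\mathrm D}\|=n$ and $2nxy\le x^2+n^2y^2$ for the off-diagonal blocks,
\begin{equation}
H_{\mathrm D}+H_{\mathrm{cl}}\ge(H_\Pi-\Pi)+(3n^2-n-n^2)(1-\Pi).
\end{equation}
By the min-max principle the second eigenvalue is at least $\min(\omega_1-1,1)\ge\omega_0+1$, and the first is at most $\omega_0$. So the gap of $H(s)$ is at least $1-s$.

For $s\le1/(3n)$, the one-body part of $H/(1-s)$ has a gap of at least $2$, and $\|JH_{\mathrm P}\|\le1/2$. The gap of $H(s)$ is again at least $1-s$.

Finally, for $1-s\le1/(8n\lambda)$ we have $\|H(s)-sH_{\mathrm P}\|\le1/4$. The gap of $H_{\mathrm P}$ is at least $2$, so that of $H(s)$ is at least $2s-1/2\ge1$. These three bounds prove Eq.~\eqref{eq:blind}.

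\section{Discussion and conclusions}\label{sec:end}

A local-field catalyst has two distinct effects. Its signs tilt the landscape toward a chosen string, which is the effect identified in Ref.~\cite{AK}. The spread of its magnitudes limits how many spins respond at once, which makes the landscape more convex and requires no knowledge of the solution. The second effect lowers the $p$-spin threshold to $c=1/2$ for every odd $p$. It also lets both benchmark problems be solved with no guess, by a catalyst that points about $n/2$ spin flips away from the ground state.

These problems are classically easy, and we claim no quantum speedup. The path of Sec.~\ref{sec:blind} is in effect a greedy descent, and we have not optimized its exponent. The constant-gap bounds are asymptotic in $n$, and the constant is small when the guess is weak. The limits in Sec.~\ref{sec:cost} concern the mean-field transition and assume weights independent of the errors. Our results also leave intact the examples of Ref.~\cite{AK} in which a bias toward a distant false minimum creates a perturbative crossing.

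The gap criterion applies to any problem whose cost is a polynomial in the magnetizations of finitely many equal clusters. For such problems, certifying a catalyst reduces to analyzing a function of a few variables. Whether grading also helps on sparse or frustrated problems, where avalanches are not governed by a few collective variables, remains open.

\appendix

\section{Proof of the gap criterion}\label{app:gap}

The argument is a form of Bogoliubov theory. We first bound the number of excitations above the best product state and then linearize, following the strategy developed for mean-field Bose gases \cite{Seiringer,Lewin}. For Hamiltonians that depend only on the total spin, the harmonic gap was derived rigorously in Ref.~\cite{Manai}. Here each spin has its own field, so we work with $n$ modes.

Below, $\Gamma$, $b_i$ and $P$ are the data at size $n$, which we take large. The letter $C$ denotes constants independent of $n$.

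\subsection{The best product state}

For $y\in[-1,1]^n$ with cluster averages $m(y)$, let
\begin{equation}
\mathcal E(y)=-\sum_i\Big(\Gamma\sqrt{1-y_i^2}+b_iy_i\Big)-\ell P(m(y)).
\end{equation}
Let $z$ minimize $\mathcal E$, and put $\bar m=m(z)$. By convex duality, the minimum of $\mathcal E/\ell$ at fixed $m$ is the function $u$ built from the data at size $n$. It converges uniformly to the continuous limit $u$, because the square root in $\Psi$ is $1$-Lipschitz in $\Gamma$ and $b$. By (i), $\bar m\to m^*$.

Define $g_i=b_i+\partial_{\alpha(i)}P(\bar m)$, $e_i=\sqrt{\Gamma^2+g_i^2}$ and $x_i=\Gamma/e_i$. By (ii), $e_*-o(1)\le e_i\le C$. Optimality in the coordinate $y_i$ gives $z_i=g_i/e_i$. Let
\begin{equation}
\rho(\zeta)=P(\bar m+\zeta)-P(\bar m)-\zeta\cdot\nabla P(\bar m).
\end{equation}
With $\zeta=m(y)-\bar m$, we have $\mathcal E(y)-\mathcal E(z)=K(y)-R(y)$, where
\begin{equation}
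K(y)=\sum_i\Big(e_i-\Gamma\sqrt{1-y_i^2}-g_iy_i\Big)\ge0,\qquad R(y)=\ell\rho(\zeta).
\end{equation}
We claim that, for some $\theta\in(0,1)$ independent of $n$,
\begin{equation}\label{eq:coercive}
R(y)\le(1-\theta)K(y)\qquad\text{for all }y .
\end{equation}

By (iii) we can fix $\nu>0$ such that $\tilde\chi=\chi+\nu$ obeys $\tilde\chi^{1/2}(P''_*+\nu)\tilde\chi^{1/2}\le1-\eta/2$. For $\tau\in\mathbb R^d$, the Cauchy--Schwarz inequality gives
\[
\Gamma\sqrt{1-y_i^2}+(g_i+\tau_{\alpha(i)})y_i\le\sqrt{\Gamma^2+(g_i+\tau_{\alpha(i)})^2}.
\]
We sum over $i$ and expand to second order in $\tau$. Since $\ell^{-1}\sum_{i\in\alpha}\Gamma^2/e_i^3\to\chi_{\alpha\alpha}$, this gives $K(y)\ge\ell(\tau\cdot\zeta-\frac12\tau\cdot\tilde\chi\tau)$ for small $|\tau|$. Now take $\tau=\tilde\chi^{-1}\zeta$. For $|\zeta|$ below some constant $\zeta_0$ we find
\begin{equation}
R(y)\le\frac\ell2\,\zeta\cdot(P''_*+\nu)\zeta\le\Big(1-\frac\eta2\Big)\frac\ell2\,\zeta\cdot\tilde\chi^{-1}\zeta\le\Big(1-\frac\eta2\Big)K(y).
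\end{equation}
For $|\zeta|\ge\zeta_0$, (i) and uniform convergence give $K-R\ge n/C$, while $K\le Cn$. This proves Eq.~\eqref{eq:coercive}.

\subsection{The number of excitations}

Let $a_i$ be the lowering operator of $-\Gamma\sigma_i^x-g_i\sigma_i^z$. Put $n_i=a_i^\dagger a_i$ and $N=\sum_in_i$. With a suitable phase,
\begin{equation}\label{eq:rot}
\sigma_i^z=z_i(1-2n_i)+x_i(a_i+a_i^\dagger),
\end{equation}
and we have exactly
\begin{equation}
H=\mathcal E(z)+\hat K-\hat R,\qquad \hat K=\sum_i2e_in_i,\qquad \hat R=\ell\rho(M-\bar m).
\end{equation}

To carry Eq.~\eqref{eq:coercive} over to operators, we localize $M$ with $f_v=(2\ell/\pi)^{d/4}e^{-\ell|M-v|^2}$, $v\in\mathbb R^d$. Gaussian integration gives
\begin{equation}\label{eq:gauss}
\int f_v^2\,dv=1,\qquad\int f_v\sigma_i^xf_v\,dv=e^{-2/\ell}\sigma_i^x,\qquad\int f_v^2|M-v|^2dv=\frac d{4\ell}.
\end{equation}
In any normalized state, set $y_i=\langle\sigma_i^z\rangle$. Then $\langle\hat K\rangle\ge K(y)$, because $\langle\sigma_i^x\rangle\le\sqrt{1-y_i^2}$. Taylor's theorem about $\langle M\rangle$ gives $\langle\hat R\rangle\le R(y)+C\ell\langle|M-v|^2\rangle$ for every $v$. So Eq.~\eqref{eq:coercive} implies $(1-\theta)\hat K-\hat R\ge-C\ell|M-v|^2$.

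We multiply this on both sides by $f_v$ and integrate. By Eq.~\eqref{eq:gauss}, the left side changes by at most $2d\Gamma$ in norm, and the right side becomes a constant. Therefore
\begin{equation}\label{eq:apriori}
H\ge\mathcal E(z)+\theta e_*N-C .
\end{equation}

Let $\Pi_k$ project on $N=k$. For $\xi\in\mathbb C^n$, Cauchy--Schwarz gives $\|\sum_i\xi_ia_i\Pi_k\|\le|\xi|\sqrt k$. Taking adjoints,
\begin{equation}\label{eq:create}
\Big\|\sum_i\xi_ia_i^\dagger\Pi_k\Big\|\le|\xi|\sqrt{k+1}.
\end{equation}
By Eq.~\eqref{eq:rot}, the operator $S_\alpha=\ell(M_\alpha-\bar m_\alpha)$ changes $N$ by at most one, and $\|S_\alpha\Pi_k\|\le4\sqrt{n(k+1)}$. For every vector $\varphi$ it follows that
\begin{equation}\label{eq:S}
\|S_\alpha\varphi\|\le C\sqrt n\,\|(N+1)^{1/2}\varphi\|,\qquad\|S_\alpha^2\varphi\|\le Cn\,\|(N+1)\varphi\| .
\end{equation}
The operator $\hat R$ is a polynomial of bounded degree in the commuting $S_\alpha$, and $|\hat R|\le C|S|^2/n$. Hence it changes $N$ by a bounded amount, and $\|\hat R\Pi_k\|\le C(k+1)$. In particular, the trial state with $N=0$ shows that the ground energy is at most $\mathcal E(z)+C$.

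Suppose now that the criterion fails. Then $\Delta\le2e_*\sqrt\eta-\kappa$ along a subsequence, for some $\kappa>0$. Let $\psi$ be either of two lowest orthonormal eigenvectors, and let $E$ be its energy. Since $E\le\mathcal E(z)+C$, Eq.~\eqref{eq:apriori} gives $H-E\ge\theta e_*N-C$, and so $\langle N\rangle_\psi\le C$.

To bound the second moment, let $X=(N+1)^{1/2}$. Then
\begin{equation}
\langle X\psi|(H-E)|X\psi\rangle=\tfrac12\langle\psi|[X,[X,\hat R]]|\psi\rangle .
\end{equation}
The double commutator has blocks $(\sqrt{k'+1}-\sqrt{k+1})^2\,\Pi_{k'}\hat R\Pi_k$. These are uniformly bounded and vanish unless $|k-k'|\le C$, so its norm is bounded. Thus $\theta e_*\langle N(N+1)\rangle_\psi\le C\langle N+1\rangle_\psi+C$, and
\begin{equation}\label{eq:N2}
\langle N^2\rangle_\psi\le C .
\end{equation}

\subsection{Linearized equations of motion}

Call a family of operators $(O_i)_{i\le n}$ \emph{negligible} if $\sum_i\|O_i\psi\|^2=O(1/n)$ for both eigenvectors. This property is preserved by $n\times n$ matrices of bounded norm acting on the index $i$.

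The diagonal operator $\hat R$ is affine in $\sigma_i^z$. Its coefficient equals $F_{\alpha(i)}$ up to $O(1/n)$ in norm, where $F_\alpha=\partial_\alpha\rho(S/\ell)$. Up to negligible families, Eq.~\eqref{eq:rot} then gives
\begin{align}
[H,a_i]&=-2e_ia_i+x_iF_{\alpha(i)}-2F_{\alpha(i)}(z_ia_i+x_in_i),\label{eq:eom1}\\
[H,a_i^\dagger]&=2e_ia_i^\dagger-x_iF_{\alpha(i)}+2F_{\alpha(i)}(z_ia_i^\dagger+x_in_i).\label{eq:eom2}
\end{align}
Define the matrices $D=\mathrm{diag}(2e_i)$ and $V_{ij}=\ell^{-1}x_ix_j\,\partial_{\alpha(i)}\partial_{\alpha(j)}P(\bar m)$. We have $|F_\alpha|\le C|S|/n$, so Eqs.~\eqref{eq:S} and \eqref{eq:N2} give three estimates.
\begin{enumerate}
\item[(a)] The family $x_iF_{\alpha(i)}-\sum_jV_{ij}(a_j+a_j^\dagger)$ is negligible. Each member is the sum of a Taylor remainder bounded by $C|S|^2/n^2$ and a combination of the $n_j$ bounded by $CN/n$. It therefore has norm $O(1/n)$ on $\psi$.
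\item[(b)] The families $F_{\alpha(i)}a_i$ and $F_{\alpha(i)}n_i$ are negligible. For each of them the sum of squared norms on $\psi$ is at most $C\langle N(N+1)\rangle_\psi/n$.
\item[(c)] If a matrix $Z$ has bounded Hilbert--Schmidt norm $\|Z\|_2$, then $\sum_jZ_{ij}z_jF_{\alpha(j)}a_j^\dagger$ is negligible. To see this, split the sum by cluster and use Eq.~\eqref{eq:create}. The $i$th member then has squared norm on $\psi$ at most $Cn^{-1}\sum_j|Z_{ij}|^2\,\|(N+2)\psi\|^2$.
\end{enumerate}

The nonzero eigenvalues of $2D^{-1/2}VD^{-1/2}$ are those of $\chi_n^{1/2}P''(\bar m)\chi_n^{1/2}$, where $\chi_n=\mathrm{diag}(\ell^{-1}\sum_{i\in\alpha}x_i^2/e_i)\to\chi$. By (iii), $D^2-2D^{1/2}VD^{1/2}\ge(\eta-o(1))D^2$, and so
\begin{equation}\label{eq:Omega}
\Omega\equiv\big(D^2-2D^{1/2}VD^{1/2}\big)^{1/2}\ge2e_*\sqrt\eta-o(1).
\end{equation}
We write the identity $\Omega(\Omega-D)+(\Omega-D)D=\Omega^2-D^2$ between eigenvectors of $\Omega$ and of $D$. This shows that $\|\Omega-D\|_2\le C\|V\|_2\le C$.

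Now define the vector of operators
\begin{equation}
B=U_+a+U_-a^\dagger,\qquad U_\pm=(\Omega\pm D)D^{-1/2}.
\end{equation}
The norms of $U_+$ and $U_+^{-1}$ are bounded, and so is $\|U_-\|_2$. The nonlinear term in Eq.~\eqref{eq:eom2} that contains $z_ia_i^\dagger$ is multiplied by $U_-$, so (c) applies to it. Up to a negligible family,
\begin{equation}
[H,B]=-U_+Da+U_-Da^\dagger+2D^{1/2}V(a+a^\dagger)=-\Omega B ,
\end{equation}
where the last equality follows from the definition of $\Omega^2$.

This says that $\|(H-E+\Omega)B\psi\|=O(n^{-1/2})$ in $\mathbb C^n\otimes(\mathbb C^2)^{\otimes n}$. But $H-E\ge-\Delta$, so by Eq.~\eqref{eq:Omega} we have $H-E+\Omega\ge\kappa/2$. Hence $\|B\psi\|=O(n^{-1/2})$ for both eigenvectors.

The space $N=0$ is one-dimensional, so the span of the two eigenvectors contains a unit vector $\varphi$ with $\Pi_0\varphi=0$. It satisfies $\langle N\rangle_\varphi\le C$ and
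\begin{equation}
a\varphi=-U_+^{-1}U_-\,a^\dagger\varphi+O(n^{-1/2}).
\end{equation}
Apply $\Pi_k$ to this equation. The left side has norm $\sqrt{k+1}\,\|\Pi_{k+1}\varphi\|$. By Eq.~\eqref{eq:create}, the first term on the right has norm at most $\sqrt k\,\|U_+^{-1}U_-\|_2\|\Pi_{k-1}\varphi\|$, with $\Pi_{-1}=0$. Therefore
\begin{equation}
\|\Pi_{k+1}\varphi\|\le C\|\Pi_{k-1}\varphi\|+O(n^{-1/2}).
\end{equation}
By induction, $\Pi_k\varphi\to0$ for every fixed $k$. This contradicts $\langle N\rangle_\varphi\le C$ and proves the criterion.

\begin{thebibliography}{99}
\bibitem{Kadowaki} T. Kadowaki and H. Nishimori, Phys. Rev. E \textbf{58}, 5355 (1998).
\bibitem{Farhi} E. Farhi \emph{et al.}, Science \textbf{292}, 472 (2001).
\bibitem{Jansen} S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. \textbf{48}, 102111 (2007).
\bibitem{Jorg} T. J\"org, F. Krzakala, J. Kurchan, A. C. Maggs, and J. Pujos, EPL \textbf{89}, 40004 (2010).
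\bibitem{Boixo} S. Boixo \emph{et al.}, Nat. Commun. \textbf{7}, 10327 (2016).
\bibitem{Albash19} T. Albash, Phys. Rev. A \textbf{99}, 042334 (2019).
\bibitem{AK} T. Albash and M. Kowalsky, ``Diagonal catalysts in quantum adiabatic optimization,'' Phys. Rev. A \textbf{103}, 022608 (2021), arXiv:2009.05726.
\bibitem{Ohkuwa} M. Ohkuwa, H. Nishimori, and D. A. Lidar, ``Reverse annealing for the fully connected $p$-spin model,'' Phys. Rev. A \textbf{98}, 022314 (2018).
\bibitem{Baldwin} C. L. Baldwin, ``Simulated outperforms quantum reverse annealing in mean-field models,'' arXiv:2511.00150.
\bibitem{Grass} T. Gra{\ss}, Phys. Rev. Lett. \textbf{123}, 120501 (2019).
\bibitem{Hattori} T. Hattori and S. Tanaka, ``Improving the efficiency of quantum annealing with controlled diagonal catalysts,'' arXiv:2503.15244.
\bibitem{Caliz} A. N. C\'aliz \emph{et al.}, ``Reshaping quantum annealing landscapes with diagonal catalysts,'' arXiv:2607.14063.
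\bibitem{Schneider} T. Schneider and E. Pytte, Phys. Rev. B \textbf{15}, 1519 (1977).
\bibitem{Aharony} A. Aharony, Phys. Rev. B \textbf{18}, 3318 (1978).
\bibitem{Paths} E. Farhi, J. Goldstone, and S. Gutmann, arXiv:quant-ph/0208135.
\bibitem{Crosson} E. Crosson, E. Farhi, C. Y.-Y. Lin, H.-H. Lin, and P. Shor, arXiv:1401.7320.
\bibitem{Susa} Y. Susa, Y. Yamashiro, M. Yamamoto, I. Hen, D. A. Lidar, and H. Nishimori, Phys. Rev. A \textbf{98}, 042326 (2018).
\bibitem{Seki} Y. Seki and H. Nishimori, Phys. Rev. E \textbf{85}, 051112 (2012).
\bibitem{Takada} K. Takada, Y. Yamashiro, and H. Nishimori, J. Phys. Soc. Jpn. \textbf{89}, 044001 (2020).
\bibitem{Dadgar} M. Dadgar and C. L. Baldwin, ``The anomalously slow dynamics of inhomogeneous quantum annealing'' (2025).
\bibitem{Seiringer} R. Seiringer, Commun. Math. Phys. \textbf{306}, 565 (2011).
\bibitem{Lewin} M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. \textbf{68}, 413 (2015).
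\bibitem{Manai} C. Manai and S. Warzel, ``The spectral gap and low-energy spectrum in mean-field quantum spin systems,'' arXiv:2302.00465.
\end{thebibliography}

\end{document}
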